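\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vz}{\vc{z}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vuB}{\bar{\vc{u}}}
\newcommand{\vrB}{\bar{\varrho}}
\newcommand{\vtB}{\bar{\vartheta}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bftau}{\boldsymbol{\tau}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\intO}[1]{\int_\Omega #1\dx}
\newcommand{\intS}[1]{\int_{\partial\Omega} #1\,\mathrm{dS}}
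\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Stationary solutions of the Navier--Stokes--Fourier system for ideal and real gases in planar domains: existence and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stationary Navier--Stokes--Fourier system for the ideal gas, $p=\vr\vt$, is solvable in a bounded planar domain with arbitrarily large mass, forces and heat sources. The tangential boundary velocity is also arbitrary if the viscosities grow sublinearly with the temperature, and this growth condition is sharp. The result holds for all pressure laws $p=\vr\vt h(\vr)$ with $h$ positive and nondecreasing, including the hard sphere model treated by Ciuperca, Feireisl, Jai and Petrov. We also show that in every weak solution the velocity and the temperature belong to $W^{1,q}(\Omega)$ for some $q>2$, the temperature is bounded away from zero, and the entropy balance holds as an equality.
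\end{abstract}

\tableofcontents

\section{Introduction}

Consider a viscous, heat conducting gas filling a smooth bounded domain $\Omega\subset\R^2$. In a steady regime its density $\vr$, velocity $\vu$ and temperature $\vt$ solve the \emph{Navier--Stokes--Fourier system}
\begin{subequations}\label{NSF}
\begin{align}
&\Div(\vr\vu)=0,\\
&\Div(\vr\vu\otimes\vu)+\nabla p=\Div\bS+\vr\vc f,\\
&\Div\bigl[\bigl(\tfrac12\vr|\vu|^2+\vr e+p\bigr)\vu\bigr]+\Div\vc q=\Div(\bS\vu)+\vr\vc f\cdot\vu+\vr G,
\end{align}
\end{subequations}
with a given force $\vc f$ and heat source $G$. The laws of Newton and Fourier give
\[
\bS(\vt,\nabla\vu)=\mu(\vt)\bD\vu+\lambda(\vt)\Div\vu\,\bI,\qquad
\bD\vu=\nabla\vu+(\nabla\vu)^{\mathsf T}-\Div\vu\,\bI,\qquad
\vc q=-\kappa(\vt)\nabla\vt .
\]
We prescribe the total mass $M$ and the boundary conditions
\begin{equation}\label{BC}
\vu=\vuB,\qquad \vc q\cdot\vc n=L(\vt-\vtB)\quad\text{on }\partial\Omega,
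\end{equation}
where $\vuB$ is tangent to the boundary and $L>0$ is a constant. The equation of state is
\begin{equation}\label{EOS}
p=\vr\vt h(\vr),\qquad e=c_v\vt,\qquad c_v>0 .
\end{equation}
We are mainly interested in the \emph{ideal gas}, for which $h$ is constant.

The large data theory of \eqref{NSF} starts with Lions \cite{Lions}, who assumed an a priori bound on the density in a high Lebesgue norm. Later results with prescribed mass, surveyed in \cite{MPZ}, modify the ideal gas law at large densities. In the plane, Pecharov\'a and Pokorn\'y \cite{PP} add a cold pressure $\vr^\gamma$, $\gamma>2$. Under slip boundary conditions they construct solutions with bounded density and with $\vu,\vt\in W^{1,q}$ for all finite $q$. Novotn\'y and Pokorn\'y \cite{NP} and Pokorn\'y \cite{Pok} obtain weak solutions with the cold pressures $\vr^\gamma$, $\gamma>1$, and $\vr\log^a(1+\vr)$, $a>\max\{1,1/m\}$, where $\kappa\approx1+\vt^m$. Ciuperca, Feireisl, Jai and Petrov \cite{CFJP} need no cold pressure. They treat \eqref{EOS} with a function $h$ that blows up at a finite density (hard sphere model), and with $\mu\approx\lambda\approx\kappa\approx1+\vt^\alpha$, $0\le\alpha<1$. Their solutions satisfy an entropy inequality and have $\vu,\vt\in W^{1,r}$ for $r<2$. Guo and Pokorn\'y \cite{GP} recently carried the hard sphere theory over to three dimensions. A pressure linear in $\vr$ has been handled for planar \emph{isothermal} flows, by Frehse, Steinhauer and Weigant \cite{FSW} in the steady case, and by Plotnikov and Weigant \cite{PW} and Yu \cite{Yu} in the evolutionary case. We know of no large data existence theorem for the heat conducting ideal gas with prescribed mass.

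The present paper improves the main theorem of \cite{CFJP} in the following respects.
\begin{itemize}
\item Neither a singularity nor any growth of $h$ is required. In particular, the ideal gas is included.
\item Every weak solution has $\vu,\vt\in W^{1,q}(\Omega)$ and $\vr,p\in L^q(\Omega)$ for some $q>2$. Thus $\vu$ and $\vt$ are H\"older continuous up to the boundary. Moreover $\min\vt>0$, and the balances of internal energy and entropy hold as \emph{equalities}. This applies in particular to the solutions of \cite{CFJP}.
\item The conductivity may have any polynomial growth, unrelated to that of $\mu$, and the bulk viscosity may vanish. For $\vuB=0$ every viscosity exponent $\alpha\ge0$ is allowed. For general $\vuB$ we show that the restriction $\alpha<1$ cannot be removed.
\end{itemize}

We use the solutions of \cite{CFJP} as approximations and, as in that paper, apply the Trudinger--Moser inequality to $\log\vt$. The lost upper bound on the density is replaced by a Morrey estimate of the pressure. The idea of deriving such estimates from the positivity of $\vr\vu\otimes\vu+p\bI$ comes from \cite{FGS,PS,FSW,PW}. To bound the temperature we argue by contradiction in the manner of Leray \cite{Leray}, and treat the limiting Euler flow by Serre's compensated integrability \cite{Serre1,Serre2}. Compactness of the density follows the method of Lions \cite{Lions} and Feireisl \cite{Fei} at its endpoint, where only the variance of the oscillations is controlled. For the evolutionary isothermal system this endpoint was settled by Yu \cite{Yu}; we need a stationary version with temperature dependent weights.

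The key to regularity is Lemma \ref{Lwind}. It estimates the stream function of $\vr\vu$ by the density and the \emph{oscillation} of the velocity, with no reference to the size of $\vu$. It implies that the stream function is bounded, so that convection becomes a bounded skew-symmetric perturbation of the viscous stress. A weighted argument of Meyers type \cite{Meyers} then applies.

Section \ref{M} contains the hypotheses and the results. The approximate solutions are introduced in Section \ref{A} and estimated in Section \ref{U}, and we pass to the limit in Section \ref{N}. Regularity is proved in Section \ref{Reg} and non-existence in Section \ref{Non}. Section \ref{C} lists some questions that remain open.

\section{Main results}\label{M}

We write $a\lesssim b$ if $a\le cb$ with a constant $c$, and $a\approx b$ if $a\lesssim b\lesssim a$. The mean of $g$ over a set $D$ is $\{g\}_D$. The distance to $\partial\Omega$ is $d$, and $\cM$ is the Hardy--Littlewood maximal operator. We put $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$; on matrices, $\perp$ and $\Div$ act row by row. We say that $\Div\vc F=g$ holds \emph{up to the boundary} if $-\intO{\vc F\cdot\nabla\varphi}=\intO{g\varphi}$ for all $\varphi\in W^{1,\infty}(\Omega)$. Densities and pressures are extended by zero outside $\Omega$.

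\subsection{Constitutive equations, external data}

Throughout, $\Omega\subset\R^2$ is a bounded domain of class $C^{2+\nu}$, $\nu>0$, and
\begin{equation}\label{H1}
\begin{gathered}
\vc f\in L^\infty(\Omega;\R^2),\qquad 0\le G\in L^\infty(\Omega),\qquad \vtB\in L^\infty(\partial\Omega),\quad \operatorname{ess\,inf}\vtB>0,\\
\vuB\in W^{1,\infty}(\Omega;\R^2),\qquad \Div\vuB=0,\qquad \vuB\cdot\vc n|_{\partial\Omega}=0 .
\end{gathered}
\end{equation}
The maximal density $\vrB\in(0,\infty]$ \emph{may be infinite}. We suppose that
\begin{equation}\label{H2}
h\in C[0,\vrB)\cap C^1(0,\vrB),\qquad h(0)=h_0>0,\qquad h'\ge0,\qquad \lim_{\vr\to\vrB}h(\vr)=\infty\ \text{ if }\vrB<\infty .
\end{equation}
The functions $\mu,\lambda,\kappa$ are of class $C^1$, and for some $\alpha,m\ge0$
\begin{equation}\label{H3}
\mu(\vt)\approx(1+\vt)^\alpha,\qquad 0\le\lambda(\vt)\lesssim(1+\vt)^\alpha,\qquad 1\lesssim\kappa(\vt)\lesssim(1+\vt)^m .
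\end{equation}

\subsection{Weak formulation}

Let $0<\vr_M:=M/|\Omega|<\vrB$. We introduce the entropy $s$ and the entropy production $\sigma$ by
\begin{gather*}
\Pi(\vr)=\vr h(\vr),\qquad H(\vr)=\vr\int_{\vr_M}^\vr\frac{h(z)}z\,\mathrm dz,\qquad \vr s=c_v\vr\log\vt-H(\vr),\\
\sigma=\frac{\bS:\nabla\vu}\vt+\kappa|\nabla\log\vt|^2=\frac{\mu}{2\vt}|\bD\vu|^2+\frac\lambda\vt|\Div\vu|^2+\kappa|\nabla\log\vt|^2 .
\end{gather*}
Since $h$ is nondecreasing,
\begin{equation}\label{Hbound}
h_0\vr\le\Pi(\vr),\qquad |H(\vr)|\lesssim1+\Pi(\vr)\log(2+\Pi(\vr)).
\end{equation}
A \emph{weak solution} is a triple $[\vr,\vu,\vt]$ with $0\le\vr<\vrB$ and $\vt>0$ a.e., $\intO\vr=M$,
\begin{equation}\label{class}
\log\vt\in W^{1,2}(\Omega),\qquad \vu-\vuB\in W^{1,r}_0(\Omega;\R^2)\ \text{ for all }r<2,
\end{equation}
and $p\in L^\gamma(\Omega)$ for some $\gamma>1$, that satisfies the following relations.
\begin{itemize}
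\item \textbf{Equation of continuity.} For $b(z)=z$, and for all $b\in C^1[0,\infty)$ that are constant for large arguments,
\begin{equation}\label{W1}
\Div(b(\vr)\vu)=(b(\vr)-\vr b'(\vr))\Div\vu\quad\text{up to the boundary}.
\end{equation}
\item \textbf{Momentum balance.} Put $\cF(\bfphi)=\intO{[(\vr\vu\otimes\vu+p\bI-\bS):\nabla\bfphi+\vr\vc f\cdot\bfphi]}$. Then
\begin{equation}\label{W2}
\cF(\bfphi)=0\quad\text{for all Lipschitz $\bfphi$ vanishing on }\partial\Omega .
\end{equation}
By dominated convergence it suffices to check this for $\bfphi\in C_c^\infty(\Omega;\R^2)$.
\item \textbf{Total energy balance.} For all $\varphi\in W^{1,\infty}(\Omega)$,
\begin{multline}\label{W3}
\intO{\bigl[\bigl(\tfrac12\vr|\vu|^2+c_v\vr\vt+p\bigr)\vu+\vc q-\bS\vu\bigr]\cdot\nabla\varphi}\\
=\intS{L(\vt-\vtB)\varphi}-\intO{\vr(G+\vc f\cdot\vu)\varphi}+\cF(\varphi\vuB).
\end{multline}
\item \textbf{Entropy inequality.} For all $\varphi\in W^{1,\infty}(\Omega)$, $\varphi\ge0$,
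\begin{equation}\label{W4}
\intO{\Bigl(\sigma+\frac{\vr G}\vt\Bigr)\varphi}\le\intS{L\Bigl(1-\frac\vtB\vt\Bigr)\varphi}-\intO{\Bigl(\frac{\vc q}\vt+\vr s\vu\Bigr)\cdot\nabla\varphi}.
\end{equation}
\end{itemize}
By the Trudinger--Moser inequality, \eqref{class} gives $\vt^\beta\in W^{1,r}(\Omega)$ for all $\beta\in\R$ and $r<2$. Hence $\vu$ and $\vt^{\pm1}$ belong to every $L^q$, $q<\infty$, both in $\Omega$ and on $\partial\Omega$, and all the integrals above converge. This is the formulation of \cite{CFJP}, supplemented by renormalization and by the condition $p\in L^\gamma$. Both additions are automatic if $\vrB<\infty$, see Section \ref{A}.

We record a consequence of \eqref{W1}:
\begin{equation}\label{orth}
\intO{\beta(\vr)\Div\vu}=0\quad\text{for every bounded Borel function }\beta .
\end{equation}
For $\beta\in C_c(0,\infty)$ this follows by taking $b(z)=z\int_z^\infty\beta(y)y^{-2}\dy$ and the test function $1$. Thus the image of the measure $\Div\vu\dx$ under $\vr$ is concentrated at $0$. Its total mass is zero because $\vuB\cdot\vc n=0$, so it vanishes.

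\subsection{Existence and regularity of weak solutions}

By a \emph{rigid motion} we mean a field $\vc c+\omega x^\perp$ with $\vc c\in\R^2$ and $\omega\in\R$.

\begin{Theorem}[Existence]\label{T1}
Assume \eqref{H1}--\eqref{H3}, $0<M<\vrB|\Omega|$, and one of the following conditions:
\begin{itemize}
\item[\rm(a)] $0\le\alpha<1$;
\item[\rm(b)] $\alpha\ge0$ is arbitrary and $\vuB$ coincides on $\partial\Omega$ with a rigid motion, for instance $\vuB=0$;
\item[\rm(c)] $\alpha=1$ and $\|\vuB\|_{W^{1,\infty}}$ is small enough in terms of the other data.
\end{itemize}
Then the problem \eqref{NSF}--\eqref{EOS} has a weak solution of mass $M$.
\end{Theorem}

\begin{Theorem}[Regularity]\label{T2}
Assume \eqref{H1}--\eqref{H3}, and let $[\vr,\vu,\vt]$ be any weak solution. Then there is $q>2$ such that
\[
\vr,\ p\in L^q(\Omega),\qquad \vu\in W^{1,q}(\Omega;\R^2),\qquad \vt\in W^{1,q}(\Omega),\qquad \min_{\overline\Omega}\vt>0 .
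\]
Moreover, for every $\varphi\in W^{1,\infty}(\Omega)$, relation \eqref{W4} holds with equality, and
\begin{equation}\label{W5}
\intO{(c_v\vr\vt\vu+\vc q)\cdot\nabla\varphi}=\intS{L(\vt-\vtB)\varphi}+\intO{(p\Div\vu-\bS:\nabla\vu-\vr G)\varphi}.
\end{equation}
\end{Theorem}

If $\lambda\approx\mu$, as in \cite{CFJP}, then (a) and (b) are the only cases in which the size of $\vuB$ is unrestricted.

\begin{Proposition}[Non-existence]\label{P3}
Assume \eqref{H1}--\eqref{H3} with $\alpha\ge1$ and $\lambda\approx\mu$. Suppose that $\vuB$ does not coincide on $\partial\Omega$ with a rigid motion. Then, for all sufficiently large $\tau$, there is no weak solution with boundary velocity $\tau\vuB$.
\end{Proposition}

\section{Approximate system}\label{A}

We need only the case $\alpha=0$ of the hard sphere theorem.

\begin{Theorem}[{\cite[Theorem 2.1]{CFJP}}]\label{TC}
Assume \eqref{H1} and \eqref{H2} with $\vrB<\infty$, and let $0<M<\vrB|\Omega|$. Let $\mu,\lambda,\kappa$ be $C^1$ functions lying between two positive constants. Then there is a triple in the class \eqref{class}, with $0\le\vr<\vrB$ and $\vt>0$ a.e., $\intO\vr=M$ and $p\in L^1(\Omega)$, that satisfies \eqref{W1} for $b(z)=z$ and \eqref{W2}--\eqref{W4}.
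\end{Theorem}

The following two classical facts will be used repeatedly.

\emph{Ne\v cas' inequality.} Let $D$ be a bounded Lipschitz domain, $g\in L^1(D)$ and $1<\gamma<\infty$. Then
\begin{equation}\label{Necas}
\|g-\{g\}_D\|_{L^\gamma(D)}\le c\,\sup\Bigl\{\int_Dg\Div\bfphi\dx:\ \bfphi\in C_c^\infty(D;\R^2),\ \|\nabla\bfphi\|_{L^{\gamma'}}\le1\Bigr\}.
\end{equation}
If $D$ is star-shaped with respect to a disc, $c$ depends only on $\gamma$ and on a bound for the ratio of their diameters. This is the dual form of Bogovskii's theorem \cite[Section III.3]{Galdi}.

\emph{Renormalization} \cite{DL}. Let $\vu$ be as in \eqref{class}, $0\le z\in L^\infty(\Omega)$, and let $\Div(z\vu)=g\in L^1(\Omega)$ up to the boundary. Then for $b\in C^1[0,\infty)$
\begin{equation}\label{DPL}
\Div(b(z)\vu)=(b(z)-zb'(z))\Div\vu+b'(z)g\quad\text{up to the boundary}.
\end{equation}
Indeed, constant $b$ are admissible because $\vu\cdot\vc n=0$. If $b(0)=0$, extend $z$ and $g$ by zero and $\vu$ as a Sobolev function, and apply the DiPerna--Lions lemma in $\R^2$.

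By \eqref{Necas} and \eqref{DPL}, the solutions of \cite{CFJP} have $p\in L^r(\Omega)$ for all $r<2$ and satisfy \eqref{W1}. They are therefore weak solutions in our sense.

Fix a smooth, nondecreasing, concave function $T$ on $[0,\infty)$ with $T(z)=z$ for $z\le1$ and $T(z)=2$ for $z\ge3$. Put $T_k(z)=kT(z/k)$. Fix also $\vr_*\in(\vr_M,\vrB)$. For integers $n>\vr_*$ let
\[
\mu_n=\mu\circ T_n,\qquad\lambda_n=\lambda\circ T_n+\tfrac1n,\qquad\kappa_n=\kappa\circ T_n .
\]
If $\vrB<\infty$ let $h_n=h$. Otherwise let
\[
h_n(z)=h(z)+\frac{(z-n)_+^2}{n+1-z},\qquad0\le z<n+1 .
\]
Theorem \ref{TC} provides a weak solution $[\vr_n,\vu_n,\vt_n]$ of mass $M$ for these constitutive functions. Uniformly in $n$, we have \eqref{Hbound} for the corresponding functions $\Pi_n$, $H_n$, and
\begin{equation}\label{Hn}
\mu_n(\vt)\approx(1+T_n(\vt))^\alpha,\qquad0\le\lambda_n\lesssim\mu_n,\qquad1\lesssim\kappa_n(\vt)\lesssim(1+\vt)^m .
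\end{equation}

\section{Uniform bounds on approximate solutions}\label{U}

In this section all constants are independent of $n$, and the index $n$ is usually omitted.

\subsection{Trudinger--Moser inequality and weights}

Let $a\in W^{1,2}_{\rm loc}(\R^2)$ with $\|\nabla a\|_{L^2(\R^2)}\le\Lambda$. The Trudinger--Moser inequality on the unit disc and scaling give
\begin{equation}\label{TM}
\bigl\{\exp(\beta|a-\{a\}_B|)\bigr\}_B\le c(\beta,\Lambda)\quad\text{for every disc $B$ and every }\beta>0 .
\end{equation}
Hence $e^a$ is a Muckenhoupt $A_q$ weight for each $1<q<\infty$, with constant depending only on $q$ and $\Lambda$. Consequently $\cM$ and the Riesz transforms are bounded on $L^q(e^a\dx)$, see \cite{CF}. Functions in $W^{1,2}(\Omega)$ will be extended to $\R^2$, with compact support, by a fixed bounded operator.

\begin{Lemma}\label{LK}
Let $\|a\|_{W^{1,2}(\Omega)}\le\Lambda$ and $\vz\in W^{1,r}_0(\Omega;\R^2)$, $r>1$. Then
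\[
\intO{e^a\Bigl(|\nabla\vz|^2+\frac{|\vz|^2}{d^2}\Bigr)}\le c(\Lambda)\intO{e^a|\bD\vz|^2}.
\]
\end{Lemma}

\begin{proof}
Extend $\vz$ by zero. Since $\Delta\vz=\Div\bD\vz$, the gradient $\nabla\vz$ is obtained from $\bD\vz$ by double Riesz transforms. This gives the first bound. For $x\in\Omega$, the function $\vz$ vanishes on a fixed fraction of the disc $B=B_{2d(x)}(x)$. By \cite[Lemma 7.16]{GT},
\[
|\vz(x)|\lesssim\int_B\frac{|\nabla\vz(y)|}{|x-y|}\dy\lesssim d(x)\,\cM|\nabla\vz|(x)\quad\text{a.e.},
\]
which gives the second.
\end{proof}

\subsection{Entropy estimates}

The choice $\varphi=1$ in \eqref{W4} yields
\begin{equation}\label{ent}
\intO\sigma+L\intS{\frac\vtB\vt}\le L|\partial\Omega| .
\end{equation}
We measure the size of the temperature by the number $\Theta=\exp\{\log\vt\}_{\partial\Omega}$. By Jensen's inequality and \eqref{ent},
\begin{equation}\label{Theta}
\operatorname{ess\,inf}\vtB\le\Theta\le\{\vt\}_{\partial\Omega}.
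\end{equation}
Introduce the rescaled quantities
\[
\theta=\frac\vt\Theta,\qquad\vv=\frac\vu{\sqrt\Theta},\qquad P=\frac p\Theta\ge h_0\vr\theta,\qquad\Sigma=\frac\bS\Theta,\qquad\bT=\vr\vv\otimes\vv+P\bI ,
\]
so that
\begin{equation}\label{Fres}
\Theta^{-1}\cF(\bfphi)=\intO{\bigl[(\bT-\Sigma):\nabla\bfphi+\Theta^{-1}\vr\vc f\cdot\bfphi\bigr]}.
\end{equation}
By \eqref{Hn} and \eqref{ent}, $\nabla\log\theta$ and $\theta^{-1/2}\bD\vv$ are bounded in $L^2(\Omega)$. The function $\log\theta$ has zero mean on $\partial\Omega$. We apply the inequalities of Poincar\'e and Trudinger--Moser, and then Lemma \ref{LK} with $a=-\log\theta$ and $\vz=\vv-\Theta^{-1/2}\vuB$. With H\"older's inequality this gives
\begin{equation}\label{U1}
\|\log\theta\|_{W^{1,2}}+\|\theta^\beta\|_{W^{1,r}}+\|\vv\|_{W^{1,r}}+\intO{\frac{|\vv-\Theta^{-1/2}\vuB|^2}{\theta d^2}}\le c(\beta,r)
\end{equation}
for all $\beta\in\R$ and $r<2$. Since $|\bS|^2\lesssim(1+\vt)^\alpha\vt\sigma$, we also have
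\begin{equation}\label{U2}
\|\Sigma\|_{L^r}\le c(r)\,\Theta^{(\alpha-1)/2},\qquad r<2 .
\end{equation}

\subsection{The stream function}

Consider any weak solution. The field $\vr\vu$, extended by zero, is solenoidal in $\R^2$ and belongs to $L^{\gamma_1}$ for some $\gamma_1>1$. Hence $\vr\vu=\nabla^\perp\psi$ with a compactly supported $\psi\in W^{1,\gamma_1}(\R^2)$. In particular $\psi\in L^{q_1}(\R^2)$ for some $q_1>2$, and
\begin{equation}\label{psi}
\psi(x)=\frac1{2\pi}\int_{\R^2}\frac{(x-y)^\perp\cdot(\vr\vu)(y)}{|x-y|^2}\dy\quad\text{for a.e. }x .
\end{equation}
We have $\psi u_i\in W^{1,1}(\Omega)$, and the field $\vr u_i\vu+\psi\nabla^\perp u_i=\nabla^\perp(\psi u_i)$ is solenoidal. Thus the momentum balance can be written as
\begin{equation}\label{mom}
\intO{p\Div\bfphi}=\intO{\bigl[(\bS+\psi\nabla^\perp\vu):\nabla\bfphi-\vr\vc f\cdot\bfphi\bigr]},\qquad\bfphi\in C_c^\infty(\Omega;\R^2).
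\end{equation}

\subsection{Pressure estimates}

\begin{Proposition}\label{Pp}
Let $K=1+\Theta^{(\alpha-1)/2}$. Then
\[
\|P\|_{L^{27/26}}+\intO{\vr|\vv|^2}\lesssim K,\qquad\intO{\vr|\vv|}\le c(\ep)K^\ep\quad\text{for every }\ep\in(0,1).
\]
\end{Proposition}

\begin{proof}
Put $A=K+\intO{(P+\vr|\vv|^2)}$, which is finite.

\emph{Step 1: a Morrey estimate.} Choose $d_0>0$ such that $d$ is of class $C^2$ on $\{d\le3d_0\}$. We consider two pairs $(\ell,\chi)$, where $0\le\chi\le1$ is smooth:
\begin{itemize}
\item $\ell=d$, with $\chi=1$ on $\{d\le d_0\}$ and $\chi=0$ on $\{d\ge2d_0\}$;
\item $\ell=x_1$, with $\chi\in C_c^\infty(\Omega)$ and $\chi=1$ on $\{d\ge d_0\}$.
\end{itemize}
Let $J$ be an interval of length $2R\le2$, contained in $[0,\infty)$ in the first case, and let $g(y)=|J\cap(-\infty,y]|$. The field $\bfphi=\chi g(\ell)\nabla\ell$ is Lipschitz and vanishes on $\partial\Omega$. It satisfies
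\[
|\bfphi|+\bigl|\nabla\bfphi-\chi1_J(\ell)\nabla\ell\otimes\nabla\ell\bigr|\lesssim R .
\]
Moreover $\bT:\nabla\ell\otimes\nabla\ell\ge P$, and the set $\{\chi>0,\ \ell\in J\}$ has measure $\lesssim R$. Therefore \eqref{W2} and \eqref{Fres} give
\begin{equation}\label{strip}
\int_{\{\ell\in J\}}\chi P\dx\lesssim R^{1/3}\|\Sigma\|_{L^{3/2}}+R\,(1+\|\bT\|_{L^1}).
\end{equation}
On a disc $B_R$ of radius $R$, each $\ell$ takes values in an interval of length $2R$. Adding the two estimates and using \eqref{U2}, we obtain
\begin{equation}\label{Morrey}
\int_{B_R}P\dx\lesssim A\min\{R^{1/3},1\}\quad\text{for all discs }B_R .
\end{equation}

\emph{Step 2: potentials.} Let $B^*\supset\overline\Omega$ be a fixed disc, and let $\mathcal Ig=|\cdot|^{-1}*g$. If $g\ge0$ vanishes outside $\Omega$, then
\begin{equation}\label{pot}
\int_{B_R}g\dx\le\Lambda R^{1/6}\ \text{ for all discs}\quad\Longrightarrow\quad\|\mathcal Ig\|_{L^{13/6}(B^*)}\lesssim\Lambda .
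\end{equation}
Indeed, $g_R(x)=\int_{B_R(x)}g\dy$ satisfies $\|g_R\|_{L^\infty}\le\Lambda R^{1/6}$ and $\|g_R\|_{L^1}\lesssim\Lambda R^2$. Hence $\|g_R\|_{L^{13/6}}\lesssim\Lambda R^{79/78}$. On $B^*$ we have $\mathcal Ig\lesssim\sum R^{-1}g_R$, where the sum runs over $R=2^{-j}\operatorname{diam}B^*$, $j\ge0$. This proves \eqref{pot}.

Let $F\in W^{1,13/7}(\Omega)$, extended with compact support in $B^*$. Since $|F|\lesssim\mathcal I|\nabla F|$, relations \eqref{Morrey} and \eqref{pot} give
\[
\intO{P|F|}\lesssim\int_{B^*}|\nabla F|\,\mathcal IP\dx\lesssim A\|F\|_{W^{1,13/7}(\Omega)} .
\]
By \eqref{U1}, every product of a power of $\theta$ and a power of $1+|\vv|^2$ is bounded in $W^{1,13/7}(\Omega)$. If $F$ is such a product and $0<\ep<1$, H\"older's inequality yields
\begin{equation}\label{moments}
\intO{\vr F}\le M^{1-\ep}\Bigl(\frac1{h_0}\intO{P\theta^{-1}F^{1/\ep}}\Bigr)^\ep\le cA^\ep ,
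\end{equation}
where $c$ depends on $\ep$ and on the two powers.

\emph{Step 3: conclusion.} By \eqref{Morrey} and \eqref{moments} with $\ep=\frac12$,
\[
\int_{B_R}\vr|\vv|\dx\le\Bigl(\int_{B_R}\vr\theta\dx\Bigr)^{1/2}\Bigl(\intO{\vr\theta^{-1}|\vv|^2}\Bigr)^{1/2}\lesssim A^{3/4}R^{1/6}.
\]
Hence $\|\Theta^{-1/2}\psi\|_{L^{13/6}(\Omega)}\lesssim A^{3/4}$ by \eqref{psi} and \eqref{pot}. We divide \eqref{mom} by $\Theta$ and apply \eqref{Necas}. Since $\frac{26}{27}>\frac6{13}+\frac12$ and $W_0^{1,27}\subset L^\infty$, the bounds \eqref{U1} and \eqref{U2} give
\[
\|P-\{P\}_\Omega\|_{L^{27/26}}\lesssim K+A^{3/4}.
\]
The set $\{x\in\Omega:\vr\le\vr_*\}$ has measure at least $(1-\vr_M/\vr_*)|\Omega|$, and $P\le\Pi(\vr_*)\theta$ on it. Integrating $\{P\}_\Omega\le P+|P-\{P\}_\Omega|$ over this set, we get $\{P\}_\Omega\lesssim K+A^{3/4}$. Together with \eqref{moments} this shows $A\lesssim K+A^{3/4}$. Thus $A\lesssim K$, and both assertions follow.
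\end{proof}

\subsection{Bound on the temperature}

The next lemma says that an inviscid flow which vanishes at the wall, in a weak sense, exerts no tangential force on it. The proof uses Serre's inequality \cite{Serre1,Serre2}: if $\mathbb W\in L^1(\R^2;\R^{2\times2})$ is symmetric, positive semidefinite and compactly supported, and $\Div\mathbb W\in L^1$, then
\begin{equation}\label{Serre}
\int_{\R^2}\det\mathbb W\dx\lesssim\|\Div\mathbb W\|_{L^1}^2 .
\end{equation}

\begin{Lemma}\label{LE}
Let $\vr\ge0$, $\theta>0$, $\vv$ and $P\ge h_0\vr\theta$ be measurable. Suppose that $\bT=\vr\vv\otimes\vv+P\bI$ is integrable, that $\Div\bT=0$ in $\mathcal D'(\Omega)$, and that $|\vv|^2/(\theta d^2)\in L^1(\Omega)$. Then $\intO{\bT:\nabla\vuB}=0$.
\end{Lemma}

\begin{proof}
The proof of \eqref{strip}, with $\Sigma=0$, gives $\int_{\{d<t\}}P\dx\lesssim t$ for small $t$. Put
\[
\chi_t=\min\{1,(d/t-1)_+\},\qquad Y(t)=\frac1t\int_{\{t<d<2t\}}\vr|\vv|^2\dx .
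\]
We have $\det\bT=P(P+\vr|\vv|^2)\ge h_0\vr^2\theta|\vv|^2$, and
\[
\|\Div(\chi_{t/2}\bT)\|_{L^1}=\|\bT\nabla\chi_{t/2}\|_{L^1}\lesssim1+Y(t/2).
\]
The Cauchy--Schwarz inequality and \eqref{Serre} for $\mathbb W=\chi_{t/2}\bT$ therefore give
\[
Y(t)\le2\Bigl(\int_{\{d<2t\}}\frac{|\vv|^2}{\theta d^2}\dx\Bigr)^{1/2}\Bigl(\int_{\{d>t\}}\vr^2\theta|\vv|^2\dx\Bigr)^{1/2}\le\eta(t)\bigl(1+Y(t/2)\bigr),
\]
where $\eta(t)\to0$ as $t\to0$. Let $t$ be so small that $\eta\le\frac14$ on $(0,t]$. Iteration gives $Y(t)\le\frac13+4^{-j}Y(2^{-j}t)$. Since $Y(2^{-j}t)\lesssim2^j/t$, we obtain $Y(t)\le\frac13$. Consequently $Y(t)\le\frac43\eta(t)\to0$.

Finally, we test $\Div\bT=0$ with $\chi_t\vuB$. As $\vuB$ is Lipschitz and tangent to $\partial\Omega$, we have $|\vuB\cdot\nabla d|\lesssim d$. Hence
\[
\Bigl|\intO{\chi_t\bT:\nabla\vuB}\Bigr|=\frac1t\Bigl|\int_{\{t<d<2t\}}\vuB\cdot\bT\nabla d\dx\Bigr|\lesssim Y(t)+\int_{\{d<2t\}}P\dx\to0 .\qedhere
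\]
\end{proof}

\begin{Proposition}\label{PT}
Under the hypotheses of Theorem \ref{T1}, the sequence $\Theta_n$ is bounded.
\end{Proposition}

\begin{proof}
Take $\varphi=1$ in \eqref{W3} and divide by $\Theta_n$. By \eqref{Theta} and Proposition \ref{Pp} with small $\ep$,
\begin{equation}\label{energy}
L|\partial\Omega|\le c\,\Theta_n^{-1/4}-\Theta_n^{-1}\cF_n(\vuB).
\end{equation}
In case (b), relation \eqref{W2} allows us to replace $\vuB$ in $\cF_n(\vuB)$ by a rigid motion. Its gradient is skew-symmetric, so only the force term remains, and $|\cF_n(\vuB)|\lesssim1$. In case (c) we have $K=2$, and $\Theta_n^{-1}|\cF_n(\vuB)|\le c\|\vuB\|_{W^{1,\infty}}$ with $c$ uniform for $\|\vuB\|_{W^{1,\infty}}\le1$. In both cases \eqref{energy} bounds $\Theta_n$.

In case (a), suppose that $\Theta_n\to\infty$ along a subsequence. Then $K$ stays bounded, and $\Sigma_n\to0$ in $L^1$ by \eqref{U2}. By \eqref{U1} and Proposition \ref{Pp}, we may assume that $\vv_n\to\vv$ and $\theta_n^{\pm1}\to\theta^{\pm1}$ a.e.\ and in every $L^q$, $q<\infty$. We may also assume that $P_n\rightharpoonup P$ and $\vr_n\rightharpoonup\vr$ in $L^{\gamma_1}$ for some $\gamma_1>1$. Then $P\ge h_0\vr\theta$, and \eqref{Fres} gives
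\[
\Theta_n^{-1}\cF_n(\bfphi)\to\intO{(\vr\vv\otimes\vv+P\bI):\nabla\bfphi}\quad\text{for every Lipschitz }\bfphi .
\]
In particular the limit tensor is divergence free. By \eqref{U1} and Fatou's lemma, $|\vv|^2/(\theta d^2)$ is integrable. Lemma \ref{LE} now shows that $\Theta_n^{-1}\cF_n(\vuB)\to0$, which contradicts \eqref{energy}.
\end{proof}

\section{Limit $n\to\infty$}\label{N}

We now know that $\Theta_n\approx1$. Along a subsequence,
\begin{equation}\label{conv}
\log\vt_n\rightharpoonup\log\vt\ \text{ in }W^{1,2},\qquad\vt_n^\beta\rightharpoonup\vt^\beta,\quad\vu_n\rightharpoonup\vu\ \text{ in }W^{1,r},\qquad\vr_n\rightharpoonup\vr\ \text{ in }L^{\gamma_1},
\end{equation}
for all $\beta\in\R$, $r<2$ and $1<\gamma_1<27/26$. The functions $\vu_n$, $\vt_n^\beta$, $\mu_n(\vt_n)$, $\lambda_n(\vt_n)$ and $\kappa_n(\vt_n)$ converge a.e.\ and in every $L^q$, $q<\infty$. The sequences $p_n$ and $\Pi_n(\vr_n)$ are bounded in $L^{\gamma_1}$. Clearly $\intO\vr=M$ and $\Div(\vr\vu)=0$ up to the boundary. Put
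\[
w_n=\frac{(1+T_n(\vt_n))^\alpha}{\vt_n},\qquad w=\frac{(1+\vt)^\alpha}\vt .
\]
Then $w_n^{\pm1}\to w^{\pm1}$ in every $L^q$, $q<\infty$. Since $zT_n'(z)\le T_n(z)$, the functions $\log w_n$ are bounded in $W^{1,2}$. By \eqref{Hn}, \eqref{ent}, Lemma \ref{LK} and weak lower semicontinuity,
\begin{equation}\label{wK}
\intO{w_n|\nabla\vu_n|^2}\lesssim1,\qquad\intO{w|\nabla\vu|^2}<\infty .
\end{equation}

\subsection{Effective viscous flux}

The function $\Pi$ is a homeomorphism of $[0,\vrB)$ onto $[0,\infty)$, and $\Pi(\vr_n)\le\Pi_n(\vr_n)$ is bounded in $L^{\gamma_1}$. Hence a subsequence of $\vr_n$ generates a Young measure $(\mathcal Y_x)_{x\in\Omega}$ consisting of probability measures on $[0,\vrB)$. We write $\langle b\rangle=\int b\,\mathrm d\mathcal Y_x$, so that $\vr=\langle\mathrm{id}\rangle$, and
\[
\Cov(a,b)=\langle ab\rangle-\langle a\rangle\langle b\rangle=\frac12\iint(a(y)-a(z))(b(y)-b(z))\,\mathrm d\mathcal Y_x(y)\,\mathrm d\mathcal Y_x(z).
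\]
For bounded continuous $b$ define
\[
\Gamma(b)=\frac\vt{\mu(\vt)+\lambda(\vt)}\Cov(\Pi,b)\in L^1(\Omega).
\]
The map $\Gamma$ is linear, and $\Gamma(b)\ge0$ if $b$ is nondecreasing. The following is Lions' identity.

\begin{Lemma}\label{LF}
Let $b$ be bounded and continuous. Then $(b(\vr_n)-\langle b\rangle)\Div\vu_n\rightharpoonup\Gamma(b)$ in $L^r(\Omega)$, $r<2$.
\end{Lemma}

\begin{proof}
Let $\zeta_n=1_\Omega(b(\vr_n)-\langle b\rangle)$, and let $\Phi_n=\Delta^{-1}\zeta_n$ be its logarithmic potential. Since $\zeta_n\to0$ weakly-$*$ in $L^\infty$, the sequence $\nabla^2\Phi_n$ is bounded in every $L^q(\Omega)$, $q<\infty$, and $\nabla\Phi_n\to0$ uniformly on $\Omega$. By density we may use $\bfphi_n=\phi\nabla\Phi_n$, with $\phi\in C_c^\infty(\Omega)$, in \eqref{W2}.

For any smooth field $\vc V$ the equation of continuity gives
\[
\intO{\vr_n\vu_n\otimes\vu_n:\nabla\bfphi_n}=\intO{(\vr_n\vu_n\cdot\nabla)\bfphi_n\cdot(\vu_n-\vc V)}-\intO{(\vr_n\vu_n\cdot\nabla)\vc V\cdot\bfphi_n}.
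\]
The last integral tends to zero. The preceding one is bounded by $c\|\vu_n-\vc V\|_{L^q}$ for a large $q$. Choosing $\vc V$ close to $\vu$, we see that the convective term tends to zero. So do the terms containing $\vc f$ or $\nabla\phi$. Hence
\begin{equation}\label{F1}
\intO{\phi\,(p_n\zeta_n-\bS_n:\nabla^2\Phi_n)}\to0 .
\end{equation}
The difference $\Pi_n(\vr_n)-\Pi(\vr_n)$ is bounded in $L^{\gamma_1}$ and vanishes outside a set of measure at most $M/n$. Therefore $\intO{\phi p_n\zeta_n}\to\intO{\phi\vt\Cov(\Pi,b)}$. Next,
\[
\bS_n:\nabla^2\Phi_n=(\mu_n+\lambda_n)\zeta_n\Div\vu_n+2\mu_nJ_n,\qquad J_n=\nabla\vu_n:\nabla^2\Phi_n-\Div\vu_n\,\Delta\Phi_n .
\]
The sequence $J_n=\Div[(\nabla\Phi_n\cdot\nabla)\vu_n-\Div\vu_n\nabla\Phi_n]$ is bounded in $L^r$, $r<2$, and tends to zero in distributions. So it tends to zero weakly in $L^r$. As $\mu_n(\vt_n)$ and $\lambda_n(\vt_n)$ converge strongly, \eqref{F1} identifies every weak limit point of $\zeta_n\Div\vu_n$ with $\Gamma(b)$.
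\end{proof}

\subsection{Strong convergence of approximate densities}

\emph{Step 1: a bound on the oscillations} (cf.\ \cite{Fei,Yu}). Let $t_k=\langle T_k\rangle$. The function $\Pi-h_0\,\mathrm{id}$ is nondecreasing and $0\le T_k'\le1$. Hence
\begin{equation}\label{osc}
\begin{aligned}
w\,\Gamma(T_k)&\gtrsim\Cov(\mathrm{id},T_k)=\bigl\langle(\mathrm{id}-\vr)(T_k-T_k(\vr))\bigr\rangle\\
&\ge\bigl\langle|T_k-T_k(\vr)|^2\bigr\rangle=\Cov(T_k,T_k)+|t_k-T_k(\vr)|^2 .
\end{aligned}
\end{equation}
By Lemma \ref{LF}, the Cauchy--Schwarz inequality, \eqref{wK} and \eqref{osc},
\[
\intO{\Gamma(T_k)}=\lim_{n\to\infty}\intO{(T_k(\vr_n)-t_k)\Div\vu_n}\lesssim\Bigl(\intO{\frac{\Cov(T_k,T_k)}w}\Bigr)^{1/2}\lesssim\Bigl(\intO{\Gamma(T_k)}\Bigr)^{1/2}.
\]
Thus
\begin{equation}\label{osc2}
\sup_k\intO{\Gamma(T_k)}<\infty .
\end{equation}

\emph{Step 2: the limit is renormalized.} Let $\beta_k(z)=T_k(z)-zT_k'(z)$. Then $0\le\beta_k\le T_k1_{[k,\infty)}$ and $0\le\beta_k'\le c1_{[k,3k]}$. For every $N$, the function $2cT_{3^{N+1}}-\sum_{j=1}^N\beta_{3^j}$ is therefore nondecreasing. By \eqref{osc2}, the series $\sum_j\intO{\Gamma(\beta_{3^j})}$ of nonnegative terms converges. In particular $\Gamma(\beta_k)\to0$ in $L^1(\Omega)$ along $k=3^j$.

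Let $n\to\infty$ in \eqref{W1} with $b=T_k$. By Lemma \ref{LF},
\[
\Div(t_k\vu)=\langle\beta_k\rangle\Div\vu+\Gamma(\beta_k)\quad\text{up to the boundary}.
\]
If $b\in C^1[0,\infty)$ is constant for large arguments, \eqref{DPL} gives
\[
\Div(b(t_k)\vu)=(b(t_k)-t_kb'(t_k))\Div\vu+b'(t_k)\langle\beta_k\rangle\Div\vu+b'(t_k)\Gamma(\beta_k).
\]
As $k\to\infty$, we have $t_k\to\vr$ and $\langle\beta_k\rangle\to0$ a.e. Moreover $|b'(t_k)|\langle\beta_k\rangle\le t_k|b'(t_k)|$ is uniformly bounded. Letting $k=3^j\to\infty$, we obtain \eqref{W1} for $[\vr,\vu]$.

\emph{Step 3: the oscillations vanish.} We may now use \eqref{orth} with $\beta=T_k$ both for $[\vr_n,\vu_n]$ and for $[\vr,\vu]$. This gives
\[
\intO{\Gamma(T_k)}=-\intO{t_k\Div\vu}=\intO{\frac{T_k(\vr)-t_k}{\sqrt w}\,\sqrt w\Div\vu}.
\]
The first factor in the last integral tends to zero a.e., and it is bounded in $L^2$ by \eqref{osc} and \eqref{osc2}. So it tends to zero weakly in $L^2$. By \eqref{wK}, $\intO{\Gamma(T_k)}\to0$. Now \eqref{osc} and Fatou's lemma show that $\mathcal Y_x$ is the Dirac mass at $\vr(x)$. Hence $\vr<\vrB$ a.e., and $\vr_n\to\vr$ a.e.\ along a subsequence.

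\subsection{Convergence and the limit system}

The functions $\vr_n$, $p_n$ and $H_n(\vr_n)$ converge a.e.\ to $\vr$, $p(\vr,\vt)$ and $H(\vr)$. By \eqref{Hbound} they are bounded in $L^{\gamma_1}$ for all $\gamma_1<27/26$, so they converge strongly in these spaces. The fields $\bS_n$, $\vc q_n$ and $\vc q_n/\vt_n$ converge weakly in $L^r$, $r<2$, to $\bS$, $\vc q$ and $\vc q/\vt$. By \eqref{conv}, the traces of $\vt_n^{\pm1}$ converge in $L^1(\partial\Omega)$. We can therefore pass to the limit in every term of \eqref{W2}--\eqref{W4} except the one containing $\sigma_n$.

The function $\sigma_n$ is the sum of the squares of
\[
\sqrt{\frac{\mu_n}{2\vt_n}}\,\bD\vu_n,\qquad\sqrt{\frac{\lambda_n}{\vt_n}}\,\Div\vu_n,\qquad\sqrt{\kappa_n}\,\nabla\log\vt_n .
\]
By \eqref{ent} and \eqref{conv}, these converge weakly in $L^2$ to the corresponding expressions for the limit. Hence $\intO{\sigma\varphi}\le\liminf\intO{\sigma_n\varphi}$ for $\varphi\ge0$. This proves \eqref{W4}, and with it Theorem \ref{T1}.

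\section{Regularity of weak solutions}\label{Reg}

We turn to Theorem \ref{T2} and fix a weak solution, on which the constants may now depend. We extend $\log\vt$ to a compactly supported function in $W^{1,2}(\R^2)$. We extend $\vuB$ to a compactly supported Lipschitz field and set $\vu=\vuB$ outside $\Omega$. As before, $w=(1+\vt)^\alpha/\vt$. By \eqref{ent} and Lemma \ref{LK},
\begin{equation}\label{R0}
w|\nabla\vu|^2\in L^1(\R^2).
\end{equation}

\subsection{Boundedness of the stream function}

The next lemma is motivated by Fenchel's theorem: along a closed streamline the direction of $\vu$ must turn by at least $2\pi$. This suggests that the mass flux is controlled by the variation of $\vu$ alone.

\begin{Lemma}\label{Lwind}
For $x\in\Omega$ and $R_0>0$ let $R_j=2^{-j}R_0$, $B_j=B_{R_j}(x)$ and $\vU_j=\{\vu\}_{B_j}$. Then, for a.e.\ $x$ and with an absolute constant,
\[
|\psi(x)|\lesssim\frac{\|\vr\vu\|_{L^1}}{R_0}+\sum_{j\ge0}\frac1{R_j}\int_{B_j}\vr\,\bigl(|\vu-\vU_j|+|\vu-\vU_{j+1}|\bigr)\dy .
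\]
\end{Lemma}

\begin{proof}
For a.e.\ $x$, formula \eqref{psi} holds and $\vr|\vu|/|\cdot-x|$ is integrable. We take such a point as the origin and put $\bftau=y^\perp/|y|$. Write $\vU_j=|\vU_j|\vc e_j$ with unit vectors $\vc e_j$, and define
\[
\phi_j(y)=-\angle(y,\vc e_j),
\]
where $\angle\in[0,\pi]$ is the unoriented angle. Then $\nabla\phi_j=\operatorname{sgn}(\vc e_j\cdot\bftau)\,\bftau/|y|$ a.e. Thus $\vU_j\cdot\nabla\phi_j=|\vU_j\cdot\bftau|/|y|$, and
\begin{equation}\label{w1}
\vu\cdot\nabla\phi_j\ge\frac{|\vu\cdot\bftau|-2|\vu-\vU_j|}{|y|}.
\end{equation}
Furthermore, $|\phi_j-\phi_{j+1}|\le\angle(\vc e_j,\vc e_{j+1})$ and $|\vU_j|\,\angle(\vc e_j,\vc e_{j+1})\le\pi|\vU_j-\vU_{j+1}|$. Hence
\begin{equation}\label{w2}
|\vu|\,|\phi_j-\phi_{j+1}|\le2\pi\bigl(|\vu-\vU_j|+|\vu-\vU_{j+1}|\bigr).
\end{equation}
Let $\phi=\phi_0$ outside $B_0$. On $B_j\setminus B_{j+1}$ let $\phi=\chi\phi_j+(1-\chi)\phi_{j+1}$, where $\chi=|y|/R_{j+1}-1$. The function $\phi$ is bounded and locally Lipschitz away from the origin, with $|\nabla\phi|\lesssim1/|y|$. Testing $\Div(\vr\vu)=0$ with $\phi\min\{1,|y|/\ep\}$ and letting $\ep\to0$, we get $\int\vr\vu\cdot\nabla\phi\dy=0$. By \eqref{w1} and \eqref{w2},
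\[
\frac{|\vu\cdot\bftau|}{|y|}\le\vu\cdot\nabla\phi+\frac c{R_j}\bigl(|\vu-\vU_j|+|\vu-\vU_{j+1}|\bigr)\quad\text{on }B_j\setminus B_{j+1}.
\]
Outside $B_0$ the same inequality holds with the last term replaced by $2|\vu|/R_0$. We multiply by $\vr$ and integrate. Since $2\pi|\psi(0)|\le\int\vr|\vu\cdot\bftau|/|y|\dy$, the lemma follows.
\end{proof}

\begin{Proposition}\label{Ppsi}
The stream function $\psi$ is bounded.
\end{Proposition}

\begin{proof}
We know that $\psi\in L^{q_1}(\R^2)$ for some $q_1>2$. Fix $q\in(2,q_1)$. Then fix $\gamma>1$ so close to $1$, and afterwards $r<2$ so close to $2$, that
\[
\vr,\ p\in L^\gamma(\Omega),\qquad\frac1\gamma>\frac1q+\frac1r,\qquad\frac1\gamma+\frac1{r^*}<1,\quad\text{where }r^*=\frac{2r}{2-r}.
\]
Let $\delta=2/\gamma'\in(0,1)$ and $\cM_qg=(\cM|g|^q)^{1/q}$. We use the notation of Lemma \ref{Lwind}, with $x\in\Omega$ and a small $R_0$. All constants below are independent of $x$ and $j$, and only those written $c(R_0)$ depend on $R_0$. Put
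\begin{gather*}
[g]_{t,j}=\{|g|^t\}_{B_j}^{1/t},\qquad\vt_j=\exp\{\log\vt\}_{B_j},\qquad\mu_j=(1+\vt_j)^\alpha,\qquad N_j=\sqrt{\mu_j\vt_j},\\
\ep_j=\sqrt{\mu_j/\vt_j}\,R_j[\nabla\vu]_{r,j},\qquad P_j=\frac{R_j[p]_{\gamma,j}}{N_j},\qquad\eta=\sup_{z\in\R^2}\int_{B_{R_0}(z)}w|\nabla\vu|^2\dy .
\end{gather*}
By \eqref{R0}, $\eta\to0$ as $R_0\to0$.

\emph{Step 1: the weights.} By \eqref{TM}, every real power of $\vt/\vt_j$ and of $(1+\vt)^\alpha/\mu_j$ has bounded mean on $B_j$. For $i\le j$ and $\beta\in\R$, Jensen's inequality gives
\[
(\vt_j/\vt_i)^\beta\le\{(\vt/\vt_i)^\beta\}_{B_j}\le c(\beta)4^{j-i}.
\]
Taking $|\beta|$ large, we deduce
\begin{equation}\label{slow}
N_i/N_j\lesssim2^{\delta(j-i)/2},\qquad i\le j .
\end{equation}
Let $r<r_1<2$ and $F=1_{B_0}\sqrt w\,|\nabla\vu|$. H\"older's inequality gives $\ep_j\lesssim R_j[F]_{r_1,j}\lesssim R_j\cM_{r_1}F(y)$ for all $y\in B_j\setminus B_{j+1}$. Hence
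\begin{equation}\label{sumeps}
\sum_j\ep_j^2\lesssim\|\cM_{r_1}F\|_{L^2}^2\lesssim\eta .
\end{equation}

\emph{Step 2: the pressure.} For small $R_0$, the domain $D_j=B_j\cap\Omega$ is star-shaped with respect to a disc of radius $R_j/4$. This is clear if $d(x)\ge R_j$. Otherwise take the disc centred at $x+\frac12R_j\nabla d(x)$, on which $d\ge R_j/4$, and use that the signed distance is of class $C^2$. Thus \eqref{Necas} holds on $D_j$ with a uniform constant.

We apply it to \eqref{mom}. For the force term we use $\|\bfphi\|_{L^\infty}\lesssim R_j^{1-\delta}\|\nabla\bfphi\|_{L^{\gamma'}}$ and $\int_{B_j}\vr\dy\lesssim R_j^\delta$. Since $\mu_j\ge1$, we find
\begin{align*}
o_j:=R_j^{-2/\gamma}\|p-\{p\}_{D_j}\|_{L^\gamma(D_j)}&\lesssim(\mu_j+[\psi]_{q,j})[\nabla\vu]_{r,j}+R_j^{\delta-1}\\
&\le(1+\cM_q\psi(x))\frac{N_j\ep_j}{R_j}+R_j^{\delta-1}.
\end{align*}
As $|\{p\}_{D_{i+1}}-\{p\}_{D_i}|\lesssim o_i$, we have $[p]_{\gamma,j}\lesssim\{p\}_{D_0}+\sum_{i\le j}o_i$. Moreover $\{p\}_{D_0}+N_0^{-1}\le c(R_0)$. With \eqref{slow} this gives
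\[
P_j\lesssim(1+\cM_q\psi(x))\sum_{i\le j}2^{-(j-i)/2}\ep_i+c(R_0)2^{-\delta j/2}.
\]
By Young's inequality for sequences and \eqref{sumeps},
\begin{equation}\label{sumP}
\sum_jP_j\ep_j\lesssim\eta\,\cM_q\psi(x)+c(R_0).
\end{equation}

\emph{Step 3: absorption.} The Sobolev--Poincar\'e inequality gives
\[
[\vu-\vU_j]_{r^*,j}+[\vu-\vU_{j+1}]_{r^*,j}\lesssim R_j[\nabla\vu]_{r,j}.
\]
Since $\vr\le p/(h_0\vt)$, H\"older's inequality bounds the $j$-th term of the sum in Lemma \ref{Lwind} by a constant times
\[
R_j^2\,\vt_j^{-1}[p]_{\gamma,j}[\nabla\vu]_{r,j}=P_j\ep_j .
\]
Outside $\overline\Omega$ the function $\psi$ is locally constant and takes finitely many values. Hence \eqref{sumP} yields
\[
|\psi|\le c(R_0)+c_1\eta\,\cM_q\psi\quad\text{a.e.\ in }\R^2 .
\]
Fix $R_0$ so small that $c_1\eta\le\frac12$ and $c_1\eta\|\cM_q\|_{L^{q_1}\to L^{q_1}}\le\frac12$. Let $k=2c(R_0)$ and $g=(|\psi|-k)_+$. From $\cM_q\psi\le k+\cM_qg$ we get $g\le c_1\eta\,\cM_qg$. Thus $\|g\|_{L^{q_1}}\le\frac12\|g\|_{L^{q_1}}<\infty$, and $g=0$.
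\end{proof}

\subsection{Higher integrability of the velocity gradient and the pressure}

\begin{Proposition}\label{PM}
There is $q>2$ such that $\nabla\vu$, $\bS$, $\vr$ and $p$ belong to $L^q(\Omega)$.
\end{Proposition}

\begin{proof}
By Proposition \ref{Ppsi}, \eqref{mom} and \eqref{Necas}, the functions $p$, $\Pi(\vr)$ and $\vr$ belong to $L^r(\Omega)$ for all $r<2$. Hence
\begin{equation}\label{Z}
Z:=\bS+\psi\nabla^\perp\vu-p\bI\in L^r(\Omega),\qquad\Div Z=-\vr\vc f\in L^r(\Omega)\qquad\text{for all }r<2 .
\end{equation}
We shall regard \eqref{Z} and \eqref{orth} as a linear system of Stokes type.

\emph{Step 1: functional setting.} Let $X_q=L^q(\Omega;w^{-1}\dx)$, $1<q<\infty$, with values in any Euclidean space. Since $w^{\pm1}$ lies in every $L^k(\Omega)$, $k<\infty$, we have $X_{q_1}\subset L^{q_2}\subset X_{q_3}$ whenever $q_1>q_2>q_3$. Put $X_*=\bigcap_qX_q=\bigcap_{q<\infty}L^q(\Omega)$. We use three linear operators, each bounded on every $X_q$.
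\begin{itemize}
\item For a matrix field $F$ let $\cA F=(1+\vt)^{-\alpha}(\bS(\vt,F)+\psi F^\perp)$. This pointwise operator has bounded coefficients. Since $F^\perp:F=0$, for $\vc y\in W^{1,2}_0(\Omega;\R^2)$ we have
\begin{equation}\label{coer}
\intO{\cA\nabla\vc y:\nabla\vc y}\gtrsim\frac12\intO{|\bD\vc y|^2}=\intO{|\nabla\vc y|^2}.
\end{equation}
\item Let $\cE$ be the conditional expectation with respect to the $\sigma$-algebra generated by $\vr$ and the finite measure $w^{-1}\dx$. It is an orthogonal projection in $X_2$.
\item Let $\cQ F=\nabla\vc y$, where $\Delta\vc y=\Div F$ in $\Omega$ and $\vc y=0$ on $\partial\Omega$. On a bounded $C^1$ domain, $\cQ$ is bounded on $L^q(\Omega;\omega\dx)$ for every $A_q$ weight $\omega$, with a bound depending on $\omega$ only through its $A_q$ constant \cite[Theorem 2.5]{BDS}. By \eqref{TM}, the operator $\cP=w^{1/2}\cQ w^{-1/2}$ is bounded on $X_q$.
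\end{itemize}
For a pair $\xi=(F,g)$ consisting of a matrix field and a scalar function, define
\[
\cL\xi=\Bigl((I-\cP)F,\ \ \cP(\cA F-g\bI),\ \ \cE\tr F,\ \ (I-\cE)g,\ \ \intO{w^{-1/2}g}\Bigr),
\]
where the last entry is a constant function. The operator $\cL$ is bounded on every $X_q$. By duality, so is its $X_2$-adjoint $\cL^*$.

\emph{Step 2: $\cL$ is bounded below on $X_2$.} Let $\xi\in X_2$ and $\ell=\|\cL\xi\|_{X_2}$. Put $\tilde F=w^{-1/2}F$, $\tilde g=w^{-1/2}g$ and $\nabla\vc y=\cQ\tilde F$. The first, second and last components of $\cL\xi$ give
\[
\|\tilde F-\nabla\vc y\|_{L^2}+\|\cQ(\cA\nabla\vc y-\tilde g\bI)\|_{L^2}+\Bigl|\intO{\tilde g}\Bigr|\lesssim\ell .
\]
Hence $\|\tilde g\|_{L^2}\lesssim\|\nabla\vc y\|_{L^2}+\ell$ by \eqref{Necas}. The other two components give
\[
\Bigl|\intO{\tilde g\tr\tilde F}\Bigr|=\bigl|(g,\cE\tr F)_{X_2}+((I-\cE)g,\tr F)_{X_2}\bigr|\lesssim\ell\|\xi\|_{X_2}.
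\]
Using \eqref{coer} and $\|\nabla\vc y\|_{L^2}\le\|\xi\|_{X_2}$, we deduce
\[
\|\nabla\vc y\|_{L^2}^2\lesssim\Bigl|\intO{\tilde g\Div\vc y}\Bigr|+\ell\|\xi\|_{X_2}\lesssim\ell\|\xi\|_{X_2}.
\]
Altogether $\|\xi\|_{X_2}^2\lesssim\ell\|\xi\|_{X_2}+\ell^2$, that is, $\|\xi\|_{X_2}\lesssim\|\cL\xi\|_{X_2}$.

It follows that, for a small $\tau>0$, the operator $\mathcal N=I-\tau\cL^*\cL$ has norm less than $1$ on $X_2$. By the Riesz--Thorin theorem we can fix $q>2$ such that its norm is less than $1$ on both $X_q$ and $X_{q'}$.

\emph{Step 3: commutators.} Let $a$ be a linear combination of $\log w$ and $\log\vt$, and let $0<\eta<1$. Write $a=a_1+a_2$ with $a_1\in C^\infty(\R^2)$ and $\|\nabla a_2\|_{L^2(\R^2)}\le\eta$. For $\zeta\in\mathbb C$ put $\cP_\zeta=e^{\zeta a_2}\cP e^{-\zeta a_2}$. We use the analyticity argument of Coifman, Rochberg and Weiss \cite{CRW}.

By \eqref{TM} and the weighted bound for $\cQ$, the operators $\cP_\zeta$ with $|\zeta|\le1/\eta$ are bounded on $X_q$ and $X_{q'}$, uniformly in $\zeta$ and $\eta$. The function $\zeta\mapsto\intO{w^{-1}\cP_\zeta F_1:F_2}$ is entire if $F_1,F_2$ are bounded and vanish outside a set on which $a_2$ is bounded. Such fields are dense. The Schwarz lemma therefore gives
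\begin{equation}\label{comm}
\|\cP_1-\cP\|\le c\eta\quad\text{on $X_q$ and on $X_{q'}$},
\end{equation}
with $c$ independent of $\eta$.

\emph{Step 4: the equation satisfied by the solution.} Let $\vz=\vu-\vuB$ and
\[
\xi=(F,g)=(w\nabla\vz,\ \Pi(\vr))\in X_{q'} .
\]
Then $(I-\cE)g=0$. Since $\tr F=w\Div\vu$, relation \eqref{orth} says precisely that $\cE\tr F=0$.

Apply Step 3 with $e^a=w^{1/2}$. Then
\[
(I-\cP)F=(\cP_1-\cP)F+e^{a_2}w^{1/2}(I-\cQ)(e^{a_1}\nabla\vz).
\]
The last term lies in $X_*$, because $(I-\cQ)(e^{a_1}\nabla\vz)=-(I-\cQ)(\vz\otimes\nabla e^{a_1})$.

Apply Step 3 again, now with $e^a=w^{-1/2}\vt^{-1}$. Then
\[
\cP(Z/\vt)=(\cP-\cP_1)(Z/\vt)+e^{a_2}w^{1/2}\cQ(e^{a_1}Z).
\]
By \eqref{Z} and elliptic regularity, $\cQ(e^{a_1}Z)\in W^{1,r}(\Omega)$ for all $r<2$. So the last term again lies in $X_*$. Moreover $Z/\vt=\cA F-g\bI+\cA(w\nabla\vuB)$, and $\cA(w\nabla\vuB)\in X_*$.

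We have shown that $\cL\xi=\mathcal K\xi+\xi_0$, where $\xi_0\in X_*$ and $\mathcal K$ is a linear operator. By \eqref{comm}, $\mathcal K$ has norm at most $c\eta$ on $X_q$ and $X_{q'}$. Consequently
\[
\xi=(\mathcal N+\tau\cL^*\mathcal K)\xi+\tau\cL^*\xi_0 .
\]
For small $\eta$ the operator in parentheses is a strict contraction on both spaces. The equation thus has exactly one solution in $X_{q'}$, and it has a solution in $X_q\subset X_{q'}$. Hence $\xi\in X_q$. The proposition follows by H\"older's inequality, after decreasing $q>2$.
\end{proof}

\subsection{Continuity of the temperature and the entropy equation}

By Proposition \ref{PM}, $\vu$ is bounded and \eqref{W2} extends to $\bfphi\in W^{1,2}_0(\Omega;\R^2)$. Hence $\cF(\varphi\vuB)=\cF(\varphi\vu)$ for Lipschitz $\varphi$. Testing the equation of continuity with $\frac12\varphi|\vu|^2$, we compute
\[
\cF(\varphi\vu)=\intO{\bigl(\tfrac12\vr|\vu|^2\vu+p\vu-\bS\vu\bigr)\cdot\nabla\varphi}+\intO{(p\Div\vu-\bS:\nabla\vu+\vr\vc f\cdot\vu)\varphi}.
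\]
Inserting this in \eqref{W3} gives the internal energy balance \eqref{W5}.

Since $\vr\vu\in L^q$ and $\vt\in W^{1,q'}$, we may also test the equation of continuity with $\vt\varphi$. The function $W=\int_0^\vt\kappa(z)\,\mathrm dz$ belongs to $W^{1,r}(\Omega)$ for $r<2$, and \eqref{W5} becomes
\[
\intO{\nabla W\cdot\nabla\varphi}=\intO{(\bS:\nabla\vu-p\Div\vu+\vr G-c_v\vr\vu\cdot\nabla\vt)\varphi}+\intS{L(\vtB-\vt)\varphi}.
\]
The volume source lies in $L^{1+\ep}(\Omega)$ for some $\ep>0$, and the boundary source lies in every $L^k(\partial\Omega)$, $k<\infty$. The right-hand side is therefore a bounded functional on $W^{1,t'}(\Omega)$ for some $t>2$, and it vanishes on constants. On a bounded $C^2$ domain, the weak Neumann problem with such data is solvable in $W^{1,t}$, uniquely up to constants, for every $1<t<\infty$, see \cite{SS}. Existence in $W^{1,t}$ and uniqueness in $W^{1,r}$ give $W\in W^{1,t}(\Omega)$.

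As $\kappa\gtrsim1$, we obtain $\vt\in W^{1,t}(\Omega)$, so $\vt$ is H\"older continuous on $\overline\Omega$. If $\vt$ vanished at a point of $\overline\Omega$, a sufficiently high power of $1/\vt$ would not be integrable. Hence $\min\vt>0$. We replace $q$ by $\min\{q,t\}$.

By density, we may now use $\varphi/\vt\in W^{1,q}(\Omega)$ as a test function in \eqref{W5}. Together with the equation of continuity, this gives
\begin{multline}\label{E1}
\intO{\Bigl(\sigma+\frac{\vr G}\vt\Bigr)\varphi}=\intS{L\Bigl(1-\frac\vtB\vt\Bigr)\varphi}\\
-\intO{\Bigl(\frac{\vc q}\vt+c_v\vr\log\vt\;\vu\Bigr)\cdot\nabla\varphi}+\intO{\Pi(\vr)\Div\vu\,\varphi}.
\end{multline}
Choose $g_k\in C_c(0,\vrB)$ with $0\le g_k\uparrow\Pi$, and put $b_k(z)=z\int_{\vr_M}^zg_k(y)y^{-2}\dy$. Each $b_k$ is a linear combination of functions admissible in \eqref{W1}. Moreover $zb_k'-b_k=g_k$, $|b_k|\le|H|$ and $b_k\to H$ on $[0,\vrB)$. Since $H(\vr)$ and $\Pi(\vr)\Div\vu$ are integrable, dominated convergence gives
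\[
\intO{\Pi(\vr)\Div\vu\,\varphi}=\intO{H(\vr)\vu\cdot\nabla\varphi}.
\]
Thus \eqref{E1} is \eqref{W4} with equality, and Theorem \ref{T2} is proved.

\section{Non-existence for large boundary velocity}\label{Non}

We prove Proposition \ref{P3}. If $\alpha\ge1$ and $\lambda\approx\mu$, then $\sigma\gtrsim|\nabla\vu+(\nabla\vu)^{\mathsf T}|^2$. The bound \eqref{ent} holds for every weak solution and does not involve the boundary velocity. Suppose that a weak solution with boundary velocity $\tau\vuB$, $\tau>0$, exists. The trace theorem and Korn's inequality give
\[
\tau\inf_{\vc V\text{ rigid}}\|\vuB-\vc V\|_{L^1(\partial\Omega)}\lesssim\inf_{\vc V\text{ rigid}}\|\vu-\vc V\|_{W^{1,3/2}(\Omega)}\lesssim\|\nabla\vu+(\nabla\vu)^{\mathsf T}\|_{L^{3/2}}\lesssim\sqrt{L|\partial\Omega|},
\]
with constants independent of $\tau$. The infimum on the left is positive, since the rigid motions form a finite dimensional space. Hence $\tau$ is bounded.

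\section{Concluding remarks}\label{C}

The exponent $q$ in Theorem \ref{T2} depends on the solution, and we do not claim that the density of the ideal gas is bounded. For $\alpha>1$ and a small boundary velocity that is not rigid, neither Theorem \ref{T1} nor Proposition \ref{P3} applies. Pressure laws with a cold component, as in \cite{NP,Pok}, are not of the form \eqref{EOS} and have not been considered.

The dimension enters through \eqref{TM}, which controls all negative powers of the temperature, and through the scalar stream function. Neither tool is available in three dimensions, where existence for the ideal gas with large data remains, to our knowledge, open.

\end{document}
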